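\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pat}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{A Dichotomy for Estimating Set Expression Cardinalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each of $m$ sensors holds a subset of $[n]$, and we want the cardinality of a set expression over these subsets, with small relative error. General-purpose summaries such as theta sketches have size proportional to the ratio $\rho$ between the size of the union and the size of the result. We determine exactly which expressions avoid a polynomial dependence on $\rho$. Call an expression \emph{linear} if no membership pattern that it counts is an integer combination of patterns that it does not count. A single sketch of polylogarithmic size serves all linear expressions. For every other expression, merely deciding whether the result is empty takes $\Omega(\sqrt n)$ bits, and relative error $\eps$ takes $\Omega(\sqrt\rho/\eps)$ bits. These bounds hold even with interaction and quantum messages, where the exponent of $n$ is optimal. They cover expressions that are easy across every two-party cut. The proof shows that correlations among the sensors remain bounded when the input distribution is given certain complex probabilities.
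\end{abstract}

\section{Introduction}

Suppose that a network operator runs $m$ sensors, and that sensor $j$ has recorded a set $A_j$ of identifiers. Each sensor uploads a short sketch of its set. Later, an analyst asks how many identifiers were seen at the first two sensors but not at the third, or how many reached some of the sensors but not all of them. Such queries ask for the cardinality of a \emph{set expression}.

The Theta-Sketch Framework of Dasgupta, Lang, Rhodes, and Thaler \cite{DLRT} answers all of these queries from coordinated samples. Its accuracy, however, is tied to the union of the sets. If the result is a $1/\rho$ fraction of the union, then about $\rho$ samples must be drawn before one of them lands in the result. This is a serious limitation when the query looks for something rare.

Sometimes the limitation can be avoided. The size of a symmetric difference can be estimated from sketches of polylogarithmic size, however small it is compared to the union. For an intersection this is impossible, because set disjointness is hard. Our goal in this paper is to locate the boundary between these two behaviors, for all expressions on any number of sets.

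The boundary turns out to be algebraic. An expression is easy if it counts the identifiers whose membership bits violate a linear equation over an abelian group. We prove that every other expression is polynomially hard, whatever the sensors compute.

\head{The Difficulty of Many Sensors.}
For two sets the classification can be read off from known results. For many sets, the natural approach is to divide the sensors into two camps and reduce from disjointness. This cannot work in general: Section~\ref{sec:example} exhibits an expression that is hard for twenty sensors, although every division into two camps decides its emptiness with $O(1)$ bits. The hard inputs are highly correlated, and the sensors can exploit identities among polynomials of their inputs. Our proof has to rule out all such strategies, and it does so without classifying them.

\section{Preliminaries, Background, and Contributions}

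\subsection{Notation and Assumptions}

\noindent\textbf{Sets and Expressions.}
Let $A_1,\dots,A_m\subseteq[n]$, and let $n_U$ be the size of their union. The \emph{pattern} of identifier $i$ is the vector $X(i)\in\{0,1\}^m$ whose $j$th bit says whether $i\in A_j$. A \emph{set expression} is a function $\varphi\colon\{0,1\}^m\to\{0,1\}$ with $\varphi(0)=0$. These are exactly the functions that can be written with unions, intersections and differences. The quantity of interest is $n_\varphi=|\{i:\varphi(X(i))=1\}|$. An estimate $\hat n$ has \emph{relative error $\eps$} if $|\hat n-n_\varphi|\le\eps n_\varphi$ with probability at least $2/3$. Decision problems also allow error probability $1/3$.

\head{Sketches and Protocols.}
As in \cite{DLRT}, the sensors share perfectly random hash functions. In a \emph{sketching scheme}, each sensor sends one message to a referee who has no input. Our lower bound holds for more general \emph{protocols}, in which the sensors and the referee interact freely and one of them outputs the answer. They either write bits on a common blackboard or exchange qubits, with shared randomness but no prior entanglement. The \emph{cost} is the worst-case total number of bits or qubits. The notation $\tilde O$ hides factors polynomial in $\log(1/\eps)$ and $\log\log n$.

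\subsection{Prior Art}

\noindent\textbf{Coordinated Sampling.}
Ganguly, Garofalakis, and Rastogi \cite{GGR} formulated the problem for general expressions, and gave a sketch whose size grows linearly with $n_U/n_\varphi$. The KMV estimator \cite{Beyer,CK}, an instance of the Theta-Sketch Framework, has variance at most $n_\varphi n_U/(k-1)$ with $k$ samples per sensor. So $O(\rho/\eps^2)$ samples give relative error $\eps$ whenever $n_\varphi\ge n_U/\rho$.

\head{Linear Sketches.}
The number of nonzero entries of a vector can be estimated from a linear sketch of polylogarithmic size \cite{CDIM,KNW}. This handles unions and symmetric differences with no dependence on $\rho$.

\head{Lower Bounds.}
Deciding whether two sets intersect takes $\Omega(n)$ classical bits \cite{KS,BJKS} and $\Omega(\sqrt n)$ qubits \cite{Razborov}. Lower bounds in terms of $\rho$ are known for intersections and differences \cite{GGR,PSW}. These results apply to the expressions into which the corresponding problem can be embedded. We are not aware of an earlier classification of all expressions, even one that only separates constant from non-constant cost.

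\subsection{Formal Statement of the Dichotomy}

\begin{definition}
Let $L(\varphi)$ be the additive subgroup of $\Z^m$ generated by $\varphi^{-1}(0)$. The expression $\varphi$ is \emph{linear} if $L(\varphi)\cap\{0,1\}^m=\varphi^{-1}(0)$.
\end{definition}

Equivalently, there are elements $g_1,\dots,g_m$ of an abelian group such that $\varphi(x)=1$ exactly when $\sum_jx_jg_j\ne0$. Unions and symmetric differences are linear. So are ``in some of the sets but not all'' and ``in a number of sets that is not divisible by three.'' The intersection and the difference of two sets are not linear. Linearity can be tested from the truth table by integer linear algebra.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(a)] There is a sketch of $\tilde O(\eps^{-2}\log^2n)$ bits per sensor, which does not depend on $m$ or $\varphi$, from which $n_\varphi$ can be estimated with relative error $\eps$ for any linear $\varphi$. For a fixed linear $\varphi$, sketches of $\tilde O(\eps^{-2}\log n)$ bits suffice, and $O(1)$ bits suffice to decide whether $n_\varphi=0$.
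\item[(b)] For every non-linear $\varphi$ there are constants $c,C>0$ such that the following bounds hold for classical and quantum protocols. If $n\ge C$, deciding whether $n_\varphi=0$ costs at least $c\sqrt n$. If $\rho\ge C$, $\eps\le1/10$, and $n\ge C\rho/\eps^2$, achieving relative error $\eps$ on all inputs with $n_\varphi\ge n_U/\rho$ costs at least $c\sqrt\rho/\eps$.
\end{enumerate}
\end{theorem}

Part (a) adapts standard techniques, and part (b) is the main result. Its first bound applies to approximation within any finite factor. Distributed Grover search \cite{BCW} decides emptiness for any fixed $\varphi$ with $O(\sqrt n\log n)$ qubits. Hence the quantum cost of emptiness is always either $O(1)$ or $n^{1/2+o(1)}$. For classical protocols a quadratic gap remains: we do not prove that every non-linear expression costs $\Omega(n)$.

\subsection{Overview of the Lower Bound}

If $\varphi$ is not linear, then some counted pattern $y$ is an alternating sum of uncounted patterns. This relation lets us give $y$ probability $t$ without changing the input distribution of any single sensor. The acceptance probability of a protocol is then a polynomial in $t$. We prove that for cost $S$ this polynomial is bounded by $4^S$ on a complex disc whose radius does not depend on $n$. It therefore behaves like a polynomial of degree $O(S)$, and cannot distinguish $t=0$ from $t=3/n$ unless $S=\Omega(\sqrt n)$.

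To prove the bound on the disc, we eliminate the sensors one at a time. The Cauchy--Schwarz inequality replaces one sensor by several virtual ones. This loses a power in every estimate, but the loss only shrinks the radius of the disc. The number of sensors may grow, so the main issue is termination. We describe each sensor by a walk on a line, and order the walks so that every sensor can be replaced by earlier ones.

\subsection{Summary of Contributions}

Our contributions are: (1) A bound on correlations under complex product measures, valid for any number of players and uniform in $n$ (Theorem~\ref{thm:free}). (2) The resulting lower bound for every non-linear expression (Section~\ref{sec:lower}). (3) One sketch that serves all linear expressions (Section~\ref{sec:upper}). (4) As a complement, the simpler classification for sensors that must read streams with duplicates in small memory (Section~\ref{sec:dup}).

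\section{Analysis of Non-Linear Expressions}

\noindent\textbf{Section Outline.}
Section~\ref{sec:def} defines freeness and states our main technical theorem. Section~\ref{sec:lower} derives Theorem~\ref{thm:main}(b) from it. Section~\ref{sec:rules} gives three rules for establishing freeness, and Section~\ref{sec:order} constructs the elimination order. Section~\ref{sec:complete} combines them to prove the technical theorem. Section~\ref{sec:example} shows that two-party reductions would not have sufficed.

\subsection{Definition of Freeness}\label{sec:def}

Since the proof creates virtual sensors, we work with an arbitrary finite nonempty set $V$ of \emph{players}. A pattern is an element of $\{0,1\}^V$, and a \emph{measure} is a complex-valued function on patterns. Write $\delta_x$ for the unit mass at $x$, and $\mu_R$ for the uniform distribution on a nonempty set $R$ of patterns.

A \emph{bounded family} $f$ consists of an integer $n\ge0$ and functions $f_v\colon\{0,1\}^n\to\mathbb C$ with $|f_v|\le1$, one for each $v\in V$. For a sequence of patterns $X=(X(1),\dots,X(n))$, let $X_v\in\{0,1\}^n$ collect the bits of player $v$. Define
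\[
\Lambda(\nu;f)=\sum_X\ \prod_{i=1}^n\nu(X(i))\prod_{v\in V}f_v(X_v).
\]
We call $\nu$ \emph{contractive} if $|\Lambda(\nu;f)|\le1$ for all bounded families, of every length $n$. Probability distributions are contractive.

\begin{definition}
A \emph{direction} is a real measure $\kappa$ with $\sum_{x:x_v=b}\kappa(x)=0$ for every player $v$ and bit $b$. It is \emph{admissible over $R$} if it is nonnegative outside $R$. It is \emph{free over $R$} if, for some $\eta>0$, the measure $\mu_R+z\kappa$ is contractive for all complex $z$ with $|z|\le\eta$.
\end{definition}

If $\kappa$ is admissible over $R$, then for all small $t\ge0$ the measure $\mu_R+t\kappa$ is a probability distribution and is at least $\mu_R/2$. Real multiples of a free direction are free.

\begin{theorem}\label{thm:free}
Let $q\ge2$ be even, and let the patterns $x^1,\dots,x^q$ satisfy $\sum_{a=1}^q(-1)^ax^a=0$ in $\Z^V$. Then
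\[
\kappa=\sum_{a=1}^q(-1)^a\delta_{x^a}\qquad\text{is free over}\qquad R=\{0,x^1,\dots,x^{q-1}\}.
\]
\end{theorem}

The hypothesis makes $\kappa$ a direction, and it is admissible over $R$. The important point is that $x^q$ need not belong to $R$. We record two elementary lemmas that will be used throughout.

\begin{lemma}\label{lem:basic}
(i) If $\sup_f|\Lambda(\nu;f)|<\infty$, then $\nu$ is contractive.

(ii) Let $\kappa$ be free over $R$, and let $0<\beta<1$. There is $\eta>0$ such that $\nu+z\kappa$ is contractive for all $|z|\le\eta$ and all probability distributions $\nu$ that give mass at least $\beta$ to each point of $R$. In particular, $\kappa$ is free over every superset of $R$.
\end{lemma}
\begin{proof}
(i) Applying $f$ to $N$ disjoint blocks of coordinates and multiplying gives a bounded family of value $\Lambda(\nu;f)^N$. Let $N$ tend to infinity.

(ii) Write $\nu+z\kappa=\beta(\mu_R+(z/\beta)\kappa)+(1-\beta)\nu'$, where $\nu'$ is a probability distribution. Expand the product over coordinates, and fix the patterns in the coordinates that use $\nu'$. This expresses $\Lambda(\nu+z\kappa;f)$ as a convex combination of values $\Lambda(\mu_R+(z/\beta)\kappa;f')$ for bounded families $f'$.
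\end{proof}

For $\tau>0$ put $J_\tau(w)=\tau(2-w-w^{-1})/4$, so that $J_\tau(e^{i\theta})=\tau\sin^2(\theta/2)\in[0,\tau]$. Let $\xi$ be uniform on the complex unit circle. The \emph{coefficients at scale $\tau$} of a polynomial $P$ are
\[
\hat P(d)=\E\big[\xi^{-d}P(J_\tau(\xi))\big]\quad(d\in\Z),\qquad\text{so that}\qquad P(J_\tau(w))=\sum_d\hat P(d)w^d.
\]
Up to sign and normalization these are the Chebyshev coefficients on $[0,\tau]$. They involve only real arguments of $P$, yet they control its complex values. For a polynomial in two variables, $\hat P(d,d')$ is defined by substituting in both.

\begin{lemma}\label{lem:coef}
(i) If $|P(z)|\le M$ for $|z|\le2\tau$, then $|\hat P(d)|\le M4^{-|d|}$.

(ii) Let $0<\gamma<1$. If $|\hat P(d)|\le\gamma^{|d|}$ for all $d$, then $|P(z)|\le M$ for $|z|\le\eta$, where $M$ and $\eta>0$ depend only on $\gamma$ and $\tau$. The same holds in two variables if $|\hat P(d,d')|\le\gamma^{|d|+|d'|}$.
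\end{lemma}
\begin{proof}
For (i), apply Cauchy's estimate on the circles $|w|=4$ and $|w|=1/4$, where $|J_\tau(w)|<2\tau$. For (ii), the roots of $J_\tau(w)=z$ tend to $1$ as $z\to0$. So for small $z$ there is a root with $\gamma^{1/2}\le|w|\le\gamma^{-1/2}$, and $|P(z)|\le\sum_d\gamma^{|d|/2}$. In two variables the bound is the square of this sum.
\end{proof}

Together with Lemma~\ref{lem:basic}(i), this gives the following \emph{decay criterion}. A direction $\kappa$ is free over $R$ if there are $\tau>0$ and $\gamma<1$ such that, for every bounded family $f$, the coefficients of $t\mapsto\Lambda(\mu_R+t\kappa;f)$ at scale $\tau$ are bounded by $\gamma^{|d|}$.

\subsection{Freeness Implies the Lower Bound}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Choose $y\in L(\varphi)\cap\{0,1\}^m$ with $\varphi(y)=1$, and write it as a signed sum of elements of $\varphi^{-1}(0)$. By inserting copies of the zero pattern, we can arrange that
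\[
y=x^1-x^2+\dots+x^{q-1},\qquad q\text{ even},\qquad\varphi(x^1)=\dots=\varphi(x^{q-1})=0.
\]
Put $x^q=y$, take $\kappa$ and $R$ from Theorem~\ref{thm:free}, and let $\nu_z=\mu_R+z\kappa$. Choose $\tau>0$ such that $\nu_t$ is a probability distribution for $t\in[0,\tau]$, and $\nu_z$ is contractive for $|z|\le2\tau$. The value of $\tau$ depends only on $\varphi$. If the $n$ patterns are drawn independently from $\nu_t$, then $n_\varphi$ is binomial with parameters $n$ and $t$.

Consider a protocol of cost $S$ that accepts or rejects. Once the shared randomness is fixed, its acceptance probability on input $X$ is a sum of at most $4^S$ products $\prod_jf_j(X_j)$ with $|f_j|\le1$. Classically, there is one product for each transcript. In the quantum case, insert the resolution $|0\rangle\langle0|+|1\rangle\langle1|$ of the identity at each transmitted qubit. The final state becomes a sum of at most $2^S$ tensor products of local vectors of norm at most $1$. Each pair of these terms contributes one product to the acceptance probability.

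Let $P(t)$ be the acceptance probability under $\nu_t$. It follows that $P$ is a polynomial with $|P(z)|\le4^S$ for $|z|\le2\tau$. By Lemma~\ref{lem:coef}(i), $|\hat P(d)|\le4^{S-|d|}$. Now consider
\[
G(\theta)=P(\tau\sin^2(\theta/2))=\sum_d\hat P(d)e^{id\theta},
\]
which takes values in $[0,1]$. For $|d|>2S$ we have $|\hat P(d)|\le2^{-|d|}$, so these terms contribute at most $2$ to $|G|$ and at most $4$ to $|G'|$. The remaining terms form a trigonometric polynomial of degree at most $2S$ that is bounded by $3$. By Bernstein's inequality its derivative is at most $6S$. Hence $|G'|\le6S+4$. Substituting $\theta=2\arcsin\sqrt{t/\tau}$ gives
\begin{equation}\label{eq:lip}
|P(t)-P(t')|\le\frac{3(6S+4)}{\sqrt\tau}\,\big|\sqrt t-\sqrt{t'}\big|\qquad\text{for }t,t'\in[0,\tau/2].
\end{equation}

\head{Emptiness.} Let the protocol accept when it reports $n_\varphi\ne0$. Then $P(0)\le1/3$, while $P(3/n)\ge\frac23(1-e^{-3})>0.6$. For large $n$, Equation~\eqref{eq:lip} gives $S=\Omega(\sqrt n)$.

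\head{Estimation.} Put $t=2/\rho$ and $t'=(1+8\eps)t$. If $C$ is large, both lie in $[0,\tau/2]$. By Chebyshev's inequality, under either distribution $n_\varphi$ is within a factor $1\pm\eps$ of its mean with probability at least $0.99$. In that event $n_\varphi\ge n/\rho\ge n_U/\rho$. Let the protocol accept when its estimate exceeds $(1+\eps)^2nt$. Since $(1-\eps)^2(1+8\eps)>(1+\eps)^2$ for $0<\eps\le1/10$, we have $P(t')-P(t)\ge1/3-0.02$. Also $\sqrt{t'}-\sqrt t\le4\eps\sqrt{2/\rho}$. So Equation~\eqref{eq:lip} gives $S=\Omega(\sqrt\rho/\eps)$.
\end{proof}

\subsection{Three Rules for Establishing Freeness}\label{sec:rules}

Divide the players into two groups. Let $a,a'$ be patterns on the first group and $b,b'$ patterns on the second. We call the direction $\delta_{(a,b)}-\delta_{(a,b')}-\delta_{(a',b)}+\delta_{(a',b')}$ a \emph{rectangle}, and these four patterns its \emph{corners}.

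\begin{lemma}[Rectangles]\label{lem:rect}
A rectangle is free over any set that contains three of its corners.
\end{lemma}
\begin{proof}
If $a=a'$ or $b=b'$, the rectangle is zero. Otherwise, by symmetry and Lemma~\ref{lem:basic}(ii), we may take $R=\{(a,b),(a,b'),(a',b)\}$. Then $\mu_R+z\kappa$ is the matrix
\[
N=\begin{pmatrix}1/3+z&1/3-z\\1/3-z&z\end{pmatrix},
\]
whose row sums and column sums are both $p=(2/3,1/3)$. Let $M_{ij}=N_{ij}/\sqrt{p_ip_j}$. Both $M$ and $M^*$ fix the unit vector $\sqrt p$. So the singular values of $M$ are $1$ and $|\det M|=|9z-1|/2$, and $\|M\|=1$ for $|z|\le1/9$. Finally, $\Lambda(\mu_R+z\kappa;f)=g^{\mathsf T}M^{\otimes n}h$, where $g$ and $h$ are the products of the functions in each group, multiplied entrywise by $(\sqrt p)^{\otimes n}$. Both vectors have norm at most $1$.
\end{proof}

The second rule lets us combine free directions. Its part (ii) says that a pattern reached by a free direction may be used as if it belonged to $R$.

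\begin{lemma}[Sums and Chains]\label{lem:closure}
Let $\kappa$ and $\kappa'$ be admissible over $R$, and let $\kappa'$ be free over $R$.

(i) If $\kappa$ is free over $R$, then so is $\kappa+\kappa'$.

(ii) If $\kappa$ is free over $R\cup\operatorname{supp}\kappa'$, then $\kappa$ is free over $R$.
\end{lemma}

The third rule removes a player $v$ and introduces a new player for each nonzero $\omega\in\{0,1\}^k$. Call a function $\zeta\colon\{0,1\}^k\to\{0,1\}$ \emph{simple} if it is one of $0$, $1$, $\omega_l$, or $1-\omega_l$, where $l\in[k]$. Write $\pat x\zeta$ for the pattern that gives $x_u$ to each old player $u\ne v$, and $\zeta(\omega)$ to each new player $\omega$. Define
\begin{equation}\label{eq:Rprime}
R'=\{\pat x\zeta:\ x\in R,\ \zeta\text{ simple},\ \zeta(0)=x_v\}.
\end{equation}

\begin{lemma}[Splitting]\label{lem:split}
Let $\kappa$ be admissible over $R$, and let $v$ be a player. Suppose that there are $k\ge1$ pairs of patterns $p^l,\tilde p^{\,l}\in R$ such that $p^l_v\ne\tilde p^{\,l}_v$ for every $l$, while each player $u\ne v$ has $p^l_u=\tilde p^{\,l}_u$ for some $l$. Then there are probability distributions $K_0,K_1$, with $K_b$ supported on the simple functions that satisfy $\zeta(0)=b$, for which the following holds. If
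\[
K\kappa=\sum_x\sum_\zeta\kappa(x)K_{x_v}(\zeta)\,\delta_{\pat x\zeta}
\]
is free over $R'$, then $\kappa$ is free over $R$.
\end{lemma}

Note that $K\kappa$ is a direction and is admissible over $R'$. Lemmas~\ref{lem:closure} and~\ref{lem:split} are proved in Appendices~\ref{app:closure} and~\ref{app:split}.

\subsection{The Elimination Order}\label{sec:order}

A \emph{row} is a vector $r\in\{0,1\}^q$ with $\sum_a(-1)^ar_a=0$. By convention $r_0=0$. In the setting of Theorem~\ref{thm:free}, each player $v$ has the row $(x^1_v,\dots,x^q_v)$.

Associate with $r$ the walk on the half-integers given by
\[
h_0=-\tfrac12,\qquad h_a=h_{a-1}+(-1)^a(2r_a-1).
\]
A vector is a row exactly when its walk ends at $h_q=-\frac12$. Call position $a$ a \emph{pivot} of $r$ if $|h_a|>|h_{a-1}|$. Given $r_1,\dots,r_{a-1}$, exactly one value of $r_a$ makes $a$ a pivot. Write $r'\prec r$ if the first position at which the two rows differ is a pivot of $r$. This is the lexicographic order on the indicator vectors of the pivot sets, so it is a total order. The walk of the zero row alternates between $-\frac12$ and $\frac12$. Hence the zero row is the least row, and it is the only one without a pivot.

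\begin{lemma}\label{lem:order}
Let $r$ be a nonzero row with pivots $a_1<\dots<a_k$.

(i) For each $l$ we have $a_l<q$, and there is $b_l\in\{0,\dots,a_l-1\}$ with $r_{b_l}\ne r_{a_l}$.

(ii) There are rows $r^\omega$, indexed by $\omega\in\{0,1\}^k$, such that $r^0=r$ and $r^\omega\prec r$ for $\omega\ne0$, and such that $\omega\mapsto r^\omega_a$ is simple for every position $a$.
\end{lemma}
\begin{proof}
(i) The last step ends at $-\frac12$, so $q$ is not a pivot. If $r_0,\dots,r_{a_l}$ were all equal, they would all be zero, and $a_l$ would not be a pivot.

(ii) For a pivot $a$, let its \emph{partner} $a'$ be the first position after $a$ with $h_{a'}=h_{a-1}$. It exists because the walk takes unit steps and ends at $-\frac12$. Step $a'$ leads from $h_a$ back to $h_{a-1}$. So it is opposite to step $a$, and it is not a pivot. Moreover, $a-1$ is the last time before $a'$ at which the walk is at $h_{a'}$. Hence distinct pivots have distinct partners.

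Obtain $r^\omega$ from $r$ by flipping the bits at $a_l$ and at its partner, for each $l$ with $\omega_l=1$. Each such pair of flips reverses two opposite steps, so $r^\omega$ is a row. The pairs are disjoint, so each bit is a simple function of $\omega$. Every partner comes after its pivot. So for $\omega\ne0$ the first flipped position is a pivot of $r$, and $r^\omega\prec r$.
\end{proof}

\subsection{Completing the Proof of Theorem~\ref{thm:free}}\label{sec:complete}

\begin{proof}
Fix $q$. We prove the theorem for all sets of players at once, by induction on the greatest row $r$ that any player has. If $r=0$, then $\kappa=0$ and there is nothing to prove. Assume that $r\ne0$, and put $x^0=0$.

Players with equal rows have equal bits in all of $x^0,\dots,x^q$. They can be merged by multiplying their functions, which does not change $\Lambda(\mu_R+z\kappa;f)$. So assume that exactly one player $v$ has the row $r$.

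\head{Splitting the player $v$.}
Take $a_l$ and $b_l$ from Lemma~\ref{lem:order}, and set $p^l=x^{a_l}$ and $\tilde p^{\,l}=x^{b_l}$. Both lie in $R$ because $b_l<a_l<q$, and they differ at $v$. Any other player $u$ has a row $r'\prec r$, which first differs from $r$ at some pivot $a_l$. Then
\[
r'_{a_l}=1-r_{a_l}=r_{b_l}=r'_{b_l},
\]
so $p^l_u=\tilde p^{\,l}_u$. Hence Lemma~\ref{lem:split} applies, and it suffices to show that $K\kappa$ is free over the set $R'$ of Equation~\eqref{eq:Rprime}.

\head{Applying the induction hypothesis.}
Let $\zeta^a(\omega)=r^\omega_a$, which is a simple function with $\zeta^a(0)=x^a_v$. Put
\[
\kappa'=\sum_{a=1}^q(-1)^a\delta_{\pat{x^a}{\zeta^a}}.
\]
With respect to these $q$ patterns, the old players keep their rows and the new player $\omega$ has the row $r^\omega$. All of these rows precede $r$. The set $R'$ contains the zero pattern, and it contains $\pat{x^a}{\zeta^a}$ for $a<q$. So $\kappa'$ is admissible over $R'$, and it is free over $R'$ by induction and Lemma~\ref{lem:basic}(ii).

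Let $R^+=R'\cup\operatorname{supp}\kappa'$. This set contains $\pat{x^q}{\zeta^q}$, since $\kappa'$ has mass $1$ on that pattern if it lies outside $R'$. We claim that $K\kappa-\kappa'$ is a sum of directions that are admissible and free over $R^+$. Given the claim, Lemma~\ref{lem:closure}(i) shows that $K\kappa$ is free over $R^+$. Lemma~\ref{lem:closure}(ii) then shows that it is free over $R'$, as required.

\head{Proving the claim.}
Choose $e^0,e^1\in R$ with $e^b_v=b$. For a simple $\zeta$, let $[\zeta]$ be the unit mass at $\pat{e^{\zeta(0)}}\zeta\in R'$. Then
\begin{equation}\label{eq:decomp}
K\kappa-\kappa'=\sum_{a=1}^q\sum_\zeta(-1)^aK_{x^a_v}(\zeta)\Big(\delta_{\pat{x^a}\zeta}-\delta_{\pat{x^a}{\zeta^a}}-[\zeta]+[\zeta^a]\Big)\ -\ \sum_{a=1}^q(-1)^a[\zeta^a].
\end{equation}
Indeed, the terms $[\zeta^a]$ cancel between the two sums. The terms $[\zeta]$ cancel among themselves, because $\sum_{a:x^a_v=b}(-1)^a=0$ for each bit $b$.

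Each expression in parentheses is a rectangle for the division into old and new players. Its last three corners lie in $R^+$, so it is free over $R^+$ by Lemma~\ref{lem:rect}. When the term is nonzero, its first corner lies in $R'$ unless $a=q$, and in that case the coefficient is positive. So every term of the double sum is admissible and free over $R^+$.

For the last sum in Equation~\eqref{eq:decomp}, let $c(\zeta)$ be the total of $(-1)^a$ over the indices $a$ with $\zeta^a=\zeta$. Since every $r^\omega$ is a row, $\sum_\zeta c(\zeta)\zeta(\omega)=0$ for all $\omega$. Comparing the coefficients of $\omega_l$ gives $c(\omega_l)=c(1-\omega_l)$; call this value $c_l$. The constant term gives $c(1)=-\sum_lc_l$. Since $\sum_\zeta c(\zeta)=0$, we also have $c(0)=-\sum_lc_l$. Therefore
\[
\sum_{a=1}^q(-1)^a[\zeta^a]=\sum_{l=1}^kc_l\big([\omega_l]+[1-\omega_l]-[0]-[1]\big).
\]
The $l$th term is a multiple of a rectangle, for the division that separates the new players with $\omega_l=1$ from all other players. All four of its corners lie in $R'$. So this term and its negative are admissible and free over $R^+$, which proves the claim.
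\end{proof}

\subsection{Two-Party Reductions Do Not Suffice}\label{sec:example}

Take $q=6$, and use one sensor for each of the $20$ rows. Let $x^a\in\{0,1\}^{20}$ list the $a$th bits of the rows, and define $\varphi$ by $\varphi^{-1}(0)=\{0,x^1,\dots,x^5\}$. Any three steps of a closed six-step walk can be prescribed freely, and hence so can any three bits of a row. In particular, $x^6$ differs from $0,x^1,\dots,x^5$. Since $x^6=x^1-x^2+x^3-x^4+x^5$, the expression is not linear, and emptiness costs $\Omega(\sqrt n)$.

Now divide the sensors into any two camps. View $\varphi^{-1}(0)$ as the edge set of a bipartite graph on half-patterns. For any three distinct $p,p',p''\in\varphi^{-1}(0)$, some sensor $v$ has $p_v\ne p'_v=p''_v$. So no edge meets other edges at both of its ends, and the graph is a disjoint union of stars. Each camp checks that all its half-patterns occur in the graph, and writes down the sequence of stars that contain them. The result is empty exactly when both checks pass and the sequences are equal. With shared randomness, this takes $O(1)$ bits to test.

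\section{A Sketch for All Linear Expressions}\label{sec:upper}

The sketch consists of the sizes of the intersections of $A_j$ with certain random sets. It follows the level-sampling approach used in \cite{KNW}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Assume that $\eps\le1$. Let $B=\lceil\log_2n\rceil+1$, let $D$ be a sufficiently large multiple of $\eps^{-2}\log(2B)$, and let $T=\lceil\log_2(10BD)\rceil$. For $\ell\in[B]$ and $d\in[D]$, let $H_{\ell,d}$ contain each identifier independently with probability $2^{-\ell}$. For $t\in[T]$, let $H_{\ell,d,t}$ be an independent, uniformly random subset of $H_{\ell,d}$. Sensor $j$ sends the $BDT$ counters $|A_j\cap H_{\ell,d,t}|$.

Given a linear $\varphi$, the referee assembles the counters into the vectors $\sum_{i\in H_{\ell,d,t}}X(i)\in\Z^m$. It calls $(\ell,d)$ \emph{quiet} if all $T$ of its vectors lie in $L(\varphi)$. If $H_{\ell,d}$ contains no counted identifier, the pair is quiet. Otherwise it contains some $i$ with $X(i)\notin L(\varphi)$. Toggling $i$ changes the coset of the sum, so the pair is quiet with probability at most $2^{-T}$. By a union bound and Hoeffding's inequality, with probability at least $0.8$ the fraction of quiet pairs at every level $\ell$ is within $\eps/100$ of $(1-2^{-\ell})^{n_\varphi}$. Assume that this event occurs.

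The referee outputs any integer $\hat n\ge0$ such that $(1-2^{-\ell})^{\hat n}$ is within $\eps/100$ of the observed fraction at every level. If $n_\varphi=0$, level $1$ forces $\hat n=0$. Otherwise choose $\ell$ with $1/4<n_\varphi2^{-\ell}\le1/2$. Then $p=(1-2^{-\ell})^{n_\varphi}$ lies in $[1/2,e^{-1/4}]$. The function $s\mapsto p^s$ is decreasing, with slope at most $-1/16$ on $[0,2]$. Since $|p^{\hat n/n_\varphi}-p|\le\eps/50$, we get $|\hat n/n_\varphi-1|\le\eps$.

Each counter has $O(\log n)$ bits, which gives the first bound. For a fixed $\varphi$, the structure theorem for $\Z^m/L(\varphi)$ gives an integer $M\ge1$ such that $L(\varphi)+M\Z^m$ has the same Boolean points as $L(\varphi)$. Using this larger subgroup, the sensors can keep their counters modulo $M$. To decide emptiness, two counters for uniformly random subsets of $[n]$ give error at most $1/4$.
\end{proof}

\section{Streams with Duplicates}\label{sec:dup}

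The lower bound of Theorem~\ref{thm:main} holds however the sensors obtain their sets. The sketch of Section~\ref{sec:upper} can be maintained under insertions and deletions, but each element of a set must be counted once. If the sensors must instead read streams with repetitions in small memory, the classification is simpler, and a two-party argument suffices. Unions are easy \cite{KNW}. For everything else, theta sketches are optimal up to the cost of storing a sample.

\begin{theorem}
Suppose that $\varphi$ is not the union of a (possibly empty) subfamily of the sets. Let $\rho\ge12$, let $\eps$ be sufficiently small, and let $n\ge\rho/\eps^2$. Consider a one-pass algorithm for streams with duplicates that has relative error $\eps$ whenever $n_\varphi\ge n_U/\rho$. Its total memory is $\Omega(\rho/\eps^2)$ bits.
\end{theorem}
\begin{proof}
The set $\varphi^{-1}(0)$ cannot be both closed under coordinatewise OR and closed downwards, since $\varphi$ would then be a union. If it contains $x$ and $x'$ but not $x\vee x'$, put $(a_0,a_1,b_0,b_1)=(0,x,0,x')$. If it contains $x'$ but not some $x\le x'$, put $(a_0,a_1,b_0,b_1)=(0,x,x',0)$. In both cases, $\varphi(a_s\vee b_t)=1$ exactly when $s=t=1$.

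Let $N=\lfloor c_0\rho/\eps^2\rfloor$ for a small absolute constant $c_0$. Alice holds $A\subseteq[N]$. She inserts each $i\in[N]$ into the streams indicated by $a_1$ if $i\in A$, and by $a_0$ otherwise. She passes the memory to Bob, who does the same with his set $B$ and the patterns $b_1,b_0$. Then $n_\varphi=|A\cap B|$ and $n_U\le N$.

Draw $A$ uniformly from a family of $2^{\Omega(N)}$ sets of size at least $N/3$, any two of which differ in at least $N/4$ elements. Let $B$ contain each element independently with probability $6/\rho$, and put $\lambda=6N/\rho$. For small $\eps$, we have $\lambda/6\le|A\cap B|\le2\lambda$ with probability at least $0.99$. So the median of $O(1)$ copies of the algorithm is within $2\eps\lambda$ of $|A\cap B|$ with probability at least $0.98$. Fix the randomness so that half of the sets $A$ have failure probability at most $0.1$ over $B$.

If two of these sets $A,A'$ produced the same memory state, then $|A\cap B|-|A'\cap B|$ would lie in $[-4\eps\lambda,4\eps\lambda]$ with probability at least $0.8$. But this difference is a sum of independent terms bounded by $1$, and its variance is at least $\lambda/8$. By the Berry--Esseen theorem, the probability is $O(\eps\sqrt\lambda+1/\sqrt\lambda)$. This is below $0.8$ if $c_0$, and then $\eps$, are small enough. Hence there are $2^{\Omega(N)}$ memory states.
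\end{proof}

\section{Other Related Work}

\noindent\textbf{Optimality of Linear Sketches.}
Li, Nguyen, and Woodruff \cite{LNW} and Hosseini, Lovett, and Yaroslavtsev \cite{HLY} convert algorithms into linear sketches when the input is a sum of very many updates or shares. Kallaugher and Price \cite{KP} show that such conversions can fail for restricted streams. These results do not apply to our setting, where there are constantly many sensors and each knows its own set in full.

\head{Constraint Satisfaction.}
An expression is linear exactly when $\varphi^{-1}(0)$ is a \emph{balanced} relation in the sense of Chen, Jansen, and Pieterse \cite{CJP}, who used closure under alternating sums to sparsify constraint problems. Abelian embeddings also govern the inverse theorem for $k$-wise correlations of Bhangale, Khot, Liu, and Minzer \cite{BKLM}. That theorem concerns distributions with no abelian embedding, whereas our hard distributions may have many. Braverman and Minzer \cite{BM} recently used tensorized Cauchy--Schwarz inequalities to prove exponential parallel repetition for all multiplayer XOR games.

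\head{Origins of the Techniques.}
The passage from a polynomial of low effective degree to a $\sqrt n$ bound follows Razborov \cite{Razborov}. Lemma~\ref{lem:split} combines the cube inequality of Babai, Nisan, and Szegedy \cite{BNS} with random restrictions, as in \cite{BKLM}, and with the substitution of a dual function, as in Manners' work on true complexity \cite{Manners}. Lemma~\ref{lem:closure} is an instance of the classical theory of separately analytic functions that began with Bernstein; see \cite{JP}. The order of Section~\ref{sec:order} draws on parenthesis matching \cite{GK} and on the ballot description of standard monomials for uniform set families \cite{HR}.

\appendix

\section{Proof of Lemma~\ref{lem:closure}}\label{app:closure}

We use the following case of the two-constants theorem \cite[Section 4.3]{Ransford}. There is an absolute constant $\theta_0>0$ such that, for every $\sigma>0$ and $0<\delta\le1$, a polynomial that is bounded by $1$ on $|s|\le2\sigma$ and by $\delta$ on $[\sigma/2,\sigma]$ has modulus at most $\delta^{\theta_0}$ at $s=0$. Here $\theta_0$ is the harmonic measure of the segment in the slit disc, as seen from $0$.

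\begin{proof}
For a bounded family $f$, let $P(s,t)=\Lambda(\mu_R+s\kappa'+t\kappa;f)$. By admissibility, for small $s,t\ge0$ the measure $\mu_R+s\kappa'+t\kappa$ is a probability distribution and is at least $\mu_R/2$. So Lemma~\ref{lem:basic}(ii) shows that, for every sufficiently small $\sigma>0$,
\begin{equation}\label{eq:arm}
|P(s,t)|\le1\qquad\text{for }|s|\le2\sigma,\ t\in[0,\sigma].
\end{equation}
This choice of $\sigma$, like all the choices below, is independent of $f$.

(i) For small enough $\sigma$, Equation~\eqref{eq:arm} also holds with the roles of $s$ and $t$ exchanged. Apply Lemma~\ref{lem:coef}(i) at scale $\sigma$ in either variable, and average over the other. This gives
\[
|\hat P(d,d')|\le\min\big(4^{-|d|},4^{-|d'|}\big)\le2^{-|d|-|d'|}.
\]
By Lemma~\ref{lem:coef}(ii), $P(z,z)$ is bounded on a fixed disc, uniformly in $f$. Lemma~\ref{lem:basic}(i) shows that $\kappa+\kappa'$ is free over $R$.

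(ii) For $s\in[\sigma/2,\sigma]$, the distribution $\mu_R+s\kappa'$ is bounded below by a positive constant on $R\cup\operatorname{supp}\kappa'$. By Lemma~\ref{lem:basic}(ii), there is $\tau\in(0,\sigma]$ such that $|P(s,t)|\le1$ for all these $s$ and all $|t|\le2\tau$. Let $Q_d(s)$ be the $d$th coefficient of $t\mapsto P(s,t)$ at scale $\tau$. It is a polynomial in $s$. It is bounded by $1$ on $|s|\le2\sigma$ by Equation~\eqref{eq:arm}, and by $4^{-|d|}$ on $[\sigma/2,\sigma]$ by Lemma~\ref{lem:coef}(i). Hence $|Q_d(0)|\le4^{-\theta_0|d|}$. The decay criterion shows that $\kappa$ is free over $R$.
\end{proof}

\section{Proof of Lemma~\ref{lem:split}}\label{app:split}

\subsection{Proof Overview}

We bound a power of each coefficient for the original players by the same coefficient for the new players. This is possible because the distribution of $v$'s input does not change as we move in the direction $\kappa$.

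We use the standard cube inequality, which follows from $k$ applications of Cauchy--Schwarz \cite{BNS}. Let $Z_1,\dots,Z_k$ be independent, and let $Z_l^0,Z_l^1$ be independent copies of each $Z_l$. Let $H,g_1,\dots,g_k$ be complex functions of $(Z_1,\dots,Z_k)$, where $|g_l|\le1$ and $g_l$ does not depend on $Z_l$. Write $\mathcal C$ for complex conjugation and $|\omega|$ for Hamming weight. Then
\begin{equation}\label{eq:cube}
\Big|\E\Big[H\prod_lg_l\Big]\Big|^{2^k}\le\E\prod_{\omega\in\{0,1\}^k}\mathcal C^{|\omega|}H(Z_1^{\omega_1},\dots,Z_k^{\omega_k}).
\end{equation}
The right side is real, so it is unchanged if $H$ is conjugated.

\subsection{Completing the Proof}

\begin{proof}
\textbf{Defining $K_0$ and $K_1$.}
Let $\nu_t=\mu_R+t\kappa$. The marginal $\pi$ of $\nu_t$ on the bit of $v$ does not depend on $t$. Both values of this bit occur in $R$, so $\pi(b)\ge1/|R|$. Put $\alpha=1/(4k|R|)$. Let $\Gamma$ be the distribution on simple functions that gives mass $\alpha/2$ to each $\omega_l$ and each $1-\omega_l$, and mass $\pi(b)-k\alpha/2>0$ to the constant $b$. Under $\Gamma$, the bit $\zeta(0)$ has distribution $\pi$. Let $K_b$ be $\Gamma$ conditioned on $\zeta(0)=b$.

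Define $K\nu$ for any measure $\nu$ by the formula in the lemma. The distribution $K\mu_R$ has support $R'$. Assume that $K\kappa$ is free over $R'$. By Lemma~\ref{lem:basic}(ii), we can choose $\tau>0$ such that $K\nu_z=K\mu_R+zK\kappa$ is contractive for $|z|\le2\tau$, and such that $\nu_t\ge\mu_R/2$ for $t\in[0,\tau]$.

\head{Replacing the function of $v$.}
Fix a bounded family $f$ and an integer $d$. Let $P(t)=\Lambda(\nu_t;f)$. Draw $\xi$ uniformly from the unit circle, put $t=J_\tau(\xi)$, and draw the $n$ patterns of $X$ independently from $\nu_t$. Then $X_v$ has distribution $\pi^n$. Define
\[
F(X_v)=\E\Big[\xi^{-d}\prod_{u\ne v}f_u(X_u)\ \Big|\ X_v\Big].
\]
We have $|F|\le1$ and $\hat P(d)=\E[f_v(X_v)F(X_v)]$. By Cauchy--Schwarz,
\begin{equation}\label{eq:dual}
|\hat P(d)|^2\le\E|F(X_v)|^2=\E\Big[\xi^{-d}\,\overline{F(X_v)}\prod_{u\ne v}f_u(X_u)\Big].
\end{equation}

\head{Passing to a cube.}
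Each pattern occurs in at most $k$ of the pairs, so we can write
\[
\nu_t=\sigma_t+\alpha\sum_{l=1}^k\big(\delta_{p^l}+\delta_{\tilde p^{\,l}}\big)\qquad\text{with }\sigma_t\ge0.
\]
Accordingly, generate each coordinate of $X$ as follows. For each $l$, with probability $2\alpha$ it receives the label $l$, and its pattern is then chosen uniformly from $\{p^l,\tilde p^{\,l}\}$. With the remaining probability it is unlabeled, and its pattern is chosen in proportion to $\sigma_t$.

Condition on $\xi$, on the labels, and on the patterns of the unlabeled coordinates. Let $Z_l$ collect the choices made in the coordinates with label $l$. The variables $Z_1,\dots,Z_k$ are independent. By hypothesis, for each $u\ne v$ the string $X_u$ does not depend on at least one of them. So Equation~\eqref{eq:cube} applies to the right side of Equation~\eqref{eq:dual}. Removing the conditioning by Jensen's inequality, we obtain
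\begin{equation}\label{eq:box}
|\hat P(d)|^{2^{k+1}}\le\E\prod_{\omega\in\{0,1\}^k}\mathcal C^{|\omega|}F(Y_\omega),
\end{equation}
where $Y_\omega\in\{0,1\}^n$ is the input of $v$ under the choices $Z_1^{\omega_1},\dots,Z_k^{\omega_k}$.

Consider the function $\omega\mapsto Y_\omega(i)$ for one coordinate $i$. If $i$ has label $l$, this function is uniform over $0$, $1$, $\omega_l$, and $1-\omega_l$. The event that $i$ is unlabeled and the function is the constant $b$ has probability $\pi(b)-k\alpha$. So for every value of $\xi$, these $n$ functions are independent and have distribution $\Gamma$.

\head{Restoring the other players.}
The strings $Y_\omega$ can therefore also be generated in another way. Draw $\xi$ and $X$ as before. Then, independently for each $i$, draw the function $\omega\mapsto Y_\omega(i)$ from $K_{X_v(i)}$. Now $Y_0=X_v$, and given $X_v$ the strings $Y_\omega$ are independent of $(\xi,X)$. Expanding the factor $F(Y_0)$ by its definition, the right side of Equation~\eqref{eq:box} equals
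\[
\E\Big[\xi^{-d}\prod_{u\ne v}f_u(X_u)\prod_{\omega\ne0}\mathcal C^{|\omega|}F(Y_\omega)\Big]=\E\big[\xi^{-d}\Lambda(K\nu_{J_\tau(\xi)};f')\big].
\]
Here $f'$ is the bounded family that gives $f_u$ to each old player $u\ne v$, and $\mathcal C^{|\omega|}F$ to the new player $\omega$.

The last expression is the $d$th coefficient of the polynomial $z\mapsto\Lambda(K\nu_z;f')$, which is bounded by $1$ for $|z|\le2\tau$. By Lemma~\ref{lem:coef}(i), its modulus is at most $4^{-|d|}$. Thus $|\hat P(d)|\le4^{-|d|/2^{k+1}}$ for all $f$ and $d$, and the decay criterion shows that $\kappa$ is free over $R$.
\end{proof}

\end{document}
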